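\documentclass[10pt,reqno,centertags]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\e}{\mathbf{e}}
\newcommand{\tm}{\mathbf{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Derivative Schr\"odinger equations by mass flux]{Global well-posedness and scattering for derivative Schr\"odinger equations: a short proof by mass flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of B.~Wang and Y.~Wang on global well-posedness and scattering for elliptic and non-elliptic derivative nonlinear Schr\"odinger equations with small data in Besov spaces ($n\ge2$). The linear theory is reduced to a kernel bound and to the conservation of mass in a half-space, which is applied once to the solution and once to the solution of an adjoint problem. The solutions are obtained in the original resolution spaces, and they are unique there among solutions of any size.
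\end{abstract}

\maketitle

\section{Introduction, main results and notations}

\subsection{Introduction}

The subject of this paper is the derivative nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{ds}
(i\partial_t+\Delta_\pm)u=F(u,\bar u,\nabla u,\nabla\bar u),\qquad u(0,x)=u_0(x),
\end{equation}
for $u:\R\times\R^n\to\mathbb C$. Here $\Delta_\pm=\sum_{i=1}^n\varepsilon_i\partial_{x_i}^2$ with arbitrary signs $\varepsilon_i=\pm1$, and
\begin{equation}\label{poly}
F(z)=\sum_{|\beta|\ge m}c_\beta z^\beta,\qquad z\in\mathbb C^{2n+2},
\end{equation}
is a polynomial or a convergent power series. We assume throughout that
\begin{equation}\label{range}
n\ge3,\ m\ge3,\qquad\text{or}\qquad n=2,\ m\ge4 .
\end{equation}
An example with $m=3$ is the stereographic form of the Schr\"odinger and Heisenberg map equations,
\begin{equation}\label{map}
(i\partial_t+\Delta_\pm)u=\frac{2\bar u}{1+|u|^2}\sum_{i=1}^n\varepsilon_i(\partial_{x_i}u)^2 .
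\end{equation}

Kenig, Ponce and Vega \cite{KPV1,KPV2} solved \eqref{ds} locally in time, using the local smoothing effect to recover the derivative in $F$. Global solutions with small data were constructed in Besov spaces of order $s>n/2+3/2$ in \cite{W08}, for large enough $m$, and in modulation spaces in \cite{WHH,W10}. B.~Wang and Y.~Wang \cite{WW} reached the space $B^{n/2+1}_{2,1}$, and the scaling critical Besov spaces for two classes of homogeneous nonlinearities. They work in the lateral spaces $L^{\infty,2}_\e$ and $L^{p,\infty}_\e$ used for Schr\"odinger maps by Ionescu and Kenig \cite{IK} and by Bejenaru, Ionescu, Kenig and Tataru \cite{BIKT}. Recent approaches to related problems rest on bilinear estimates. Ifrim and Tataru \cite{IT} and Ifrim, Pineau and Tataru \cite{IPT} treat cubic quasilinear equations, which for general $F$ requires at least $H^s$ data with $s>(n+3)/2$. Zhang and Zhou \cite{ZZ} treat the Ishimori system by a div-curl lemma and $U^p$, $V^p$ spaces. Bejenaru \cite{Be} builds a resolution space on $V^2$ and applies it to nonlinearities with a null structure.

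In this paper we give a short, self-contained proof of the results of \cite{WW}. Most of the work there goes into retarded estimates. The hardest of them bounds the Duhamel integral in $L^{p,\infty}_{\e'}$ by the norm of the source in $L^{1,2}_\e$. For cubic $F$ it is needed with $p=2$, where the Christ--Kiselev lemma does not apply, and it is obtained in \cite{BIKT,WW} by computing with the fundamental solution. We use the following observation instead. Let $(i\partial_t+\Delta_\pm)v=g$ with zero data, at unit frequency, and let $G=L^{p,\infty}_{\e'}$. If $v$ travels across the hyperplanes orthogonal to $\e$, the conservation of mass in a half-space gives
\[
\|v\|_{L^{\infty,2}_\e}^2\lesssim\|vg\|_{L^1_{t,x}}\le\|v\|_G\|g\|_{G'} .
\]
The bound $\|v\|_G\lesssim\|g\|_{G'}$ depends only on the size of the kernel, so the time restriction in the Duhamel integral is harmless. Hence the Duhamel operator maps $G'$ to $L^{\infty,2}_\e$, and the adjoint of this statement is the estimate we want. The same computation gives the estimates for free waves. The Fourier transform in time and the Christ--Kiselev lemma are not used. A second simplification is to count time as one more direction $\e$. One H\"older inequality then covers all frequencies, all monomials and all three theorems.

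The ingredients have been used before. Smoothing from a local conservation law goes back to Kato \cite{Ka}; for Schr\"odinger equations see Planchon and Vega \cite{PV}. Density-flux identities with the source measured by $\|vg\|_{L^1}$ are central in \cite{IT,ZZ}, where they give bilinear estimates. Diagonal retarded estimates and their duals are as in Ginibre and Velo \cite{GV}. The kernel bound \eqref{kernel} and the splitting \eqref{holder} of a product follow \cite{IK,BIKT,WW}. Our contribution is the combination described above.

\subsection{Notations}

We write $L=i\partial_t+\Delta_\pm$, $W(t)=e^{it\Delta_\pm}$, $\xi_\pm=(\varepsilon_1\xi_1,\dots,\varepsilon_n\xi_n)$ and
\[
p=m-1,\qquad q=2+4/n .
\]
Thus \eqref{range} means that $p\ge2$ and $np\ge6$. Implicit constants may depend on $n$, $m$ and $F$, but not on frequencies, directions or time intervals. The \emph{spectrum} of $u(t,x)$ is the support of its Fourier transform in $x$.

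Fix an even $\chi\in C_0^\infty((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $j\in\Z$ and $\e\in\s^{n-1}$, let $P_j$, $P_{\le0}$ and $Q_j^\e$ be the multipliers with the symbols
\[
\chi(2^{-j}|\xi|)-\chi(2^{1-j}|\xi|),\qquad\chi(|\xi|),\qquad1-\chi(2^{21-j}\xi\cdot\e_\pm).
\]
The last one is denoted by $Q^{\e_\pm}_{j,20}$ in \cite{WW}. The Besov norms are
\[
\|\phi\|_{B^s_{2,1}}=\|P_{\le0}\phi\|_2+\sum_{j\ge1}2^{sj}\|P_j\phi\|_2,\qquad
\|\phi\|_{\dot B^s_{2,1}}=\sum_{j\in\Z}2^{sj}\|P_j\phi\|_2 .
\]
An element of $\dot B^s_{2,1}$ is identified with the sequence of its dyadic pieces; in a nonlinear term, $u$ and $\nabla u$ then stand for $\sum P_ju$ and $\sum\nabla P_ju$. Equation \eqref{ds} is understood in Duhamel form, for each dyadic piece.

Time runs over an interval $I$, which is $\R$ unless stated otherwise. A \emph{direction} is either a vector $\e\in\s^{n-1}$ or the symbol $\tm$. With $H_y=\{(t,x)\in I\times\R^n:x\cdot\e=y\}$, put
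\[
\|u\|_{L^{a,b}_\e}=\big\|\,\|u\|_{L^b(H_y)}\big\|_{L^a_y(\R)},\qquad\|u\|_{L^{a,b}_\tm}=\|u\|_{L^a_tL^b_x}.
\]
These norms are invariant under translations in $x$. Therefore \emph{convolution in $x$ with a finite measure is bounded in each of them by the mass of the measure}. We use this without comment for $P_j$, $P_{\le0}$, $Q_j^\e$, and for $2^{-j}\nabla$ on functions with spectrum in $\{|\xi|\le2^{j+1}\}$.

Finally we recall the resolution spaces of \cite{WW}. Let
\begin{align*}
\|v\|_{Y_j^r}&=\|v\|_{L^\infty_tL^2_x}+2^{j/2}\sup_{\e}\|Q_j^\e v\|_{L^{\infty,2}_\e}+2^{-(\frac n2-\frac1r)j}\sup_\e\|v\|_{L^{r,\infty}_\e},\\
\|v\|_{Y_j}&=\|v\|_{L^q_{t,x}}+\sup\{\|v\|_{Y_j^r}:r\in\Z,\ r\ge2,\ nr\ge6\}.
\end{align*}
The spaces $\tilde Z^s_{2,1}\subset C(\R;B^s_{2,1})$ and $\dot Z^s_{2,1}\subset C(\R;\dot B^s_{2,1})$ are defined by the norms\footnote{In the norm $\tilde M_j$ of \cite{WW} the exponent of $2$ is printed with the opposite sign and the supremum over $\e$ is left out. We follow the maximal function estimate and the norm $M^m_j$ of that paper.}
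\begin{align*}
\|u\|_{\tilde Z^s_{2,1}}&=\Big(\sum_{j\le0}\|P_ju\|_{Y_j}^2\Big)^{1/2}+\sum_{j\ge1}2^{sj}\|P_ju\|_{Y_j},\\
\|u\|_{\dot Z^s_{2,1}}&=\sum_{j\in\Z}2^{sj}\|P_ju\|_{Y_j^p}.
\end{align*}

\subsection{Main results}

All the results below are due to \cite{WW}. We begin with the general nonlinearity.

\begin{theorem}\label{t1}
Assume \eqref{poly} and \eqref{range}, and let $B=B^{n/2+1}_{2,1}(\R^n)$, $Z=\tilde Z^{n/2+1}_{2,1}$. There is $\delta>0$ with the following properties.
\begin{itemize}
\item[\rm(i)] If $\|u_0\|_B<\delta$, then \eqref{ds} has exactly one solution $u\in Z\subset C(\R;B)$. The map $u_0\mapsto u$ is Lipschitz, and the limits $u_\pm=\lim_{t\to\pm\infty}W(-t)u(t)$ exist in $B$.
\item[\rm(ii)] Every $u_-$ with $\|u_-\|_B<\delta$ is the limit at $-\infty$ of exactly one solution in $Z$. The scattering operator $u_-\mapsto u_+$ is a Lipschitz map from this ball into $B$.
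\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
For $n\ge3$, the conclusions of Theorem \ref{t1} hold for \eqref{map}.
\end{corollary}

Next we turn to homogeneous nonlinearities, for which the spaces are scaling critical. The first class contains $|u|^{m-1}\vec\lambda_1\cdot\nabla u+|u|^{m-3}u^2\vec\lambda_2\cdot\nabla\bar u$ for odd $m$.

\begin{theorem}\label{t2}
Assume \eqref{range}. Let $F$ be homogeneous of degree $m$, with exactly one differentiated factor in each monomial. Then {\rm(i)} and {\rm(ii)} hold with $B=\dot B^s_{2,1}$, $Z=\dot Z^s_{2,1}$ and $s=\frac n2-\frac1{m-1}$.
\end{theorem}

\begin{theorem}\label{t3}
Assume \eqref{range}. Let $F=F(\nabla u,\nabla\bar u)$ be homogeneous of degree $m$. Then {\rm(i)} and {\rm(ii)} hold with $B=\dot B^s_{2,1}$, $Z=\dot Z^s_{2,1}$ and $s=\frac n2+\frac{m-2}{m-1}$.
\end{theorem}

Section \ref{sect:lin} contains the linear theory. In Section \ref{sect:nonlin} we set up the iteration spaces and estimate the nonlinearity, and in Section \ref{sect:proof} we prove the theorems.

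\section{Linear estimates}\label{sect:lin}

\subsection{Smoothing estimate and maximal function estimate}

The first lemma is the conservation of mass in a half-space.

\begin{lemma}[Smoothing effect]\label{flux}
Let $I$ be compact and $t_0\in I$. Let $u\in C(I;L^2)$ have spectrum in $\{|\xi-\xi_0|\le\rho\}$, and let $Lu=f\in L^1(I;L^2)$. Put
\[
E(u)=\|u(t_0)\|_2^2+2\|uf\|_{L^1(I\times\R^n)} .
\]
Then, with $C_0$ depending only on $n$, we have for all $\e\in\s^{n-1}$
\begin{equation}\label{flux1}
\|u\|_{L^\infty_tL^2_x}^2\le E(u),\qquad\big(|\xi_0\cdot\e_\pm|-C_0\rho\big)\|u\|_{L^{\infty,2}_\e}^2\le E(u).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{flux}]
The spectrum is bounded, so $u\in C(I;H^k)$ and $\partial_tu\in L^1(I;H^k)$ for every $k$. This justifies the computations below, and $\|u\|_{L^{\infty,2}_\e}<\infty$ by the trace theorem. The equation gives
\[
\partial_t|u|^2+2\sum_{i=1}^n\varepsilon_i\partial_{x_i}\im(\bar u\,\partial_{x_i}u)=2\im(\bar uf).
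\]
Integration in $x$ and then from $t_0$ to $t$ yields the first bound. Now integrate over $I\times\{x\cdot\e<y\}$. The terms at the two ends of $I$ have opposite signs and are at most $E(u)$ in size. Hence, with $D=-i\e_\pm\cdot\nabla$,
\begin{equation}\label{flux2}
\Big|\int_{H_y}\re(\bar u\,Du)\Big|\le E(u).
\end{equation}
Let $c=\xi_0\cdot\e_\pm$. Then $(D-c)u$ is obtained from $u$ by the multiplier with symbol $((\xi-\xi_0)\cdot\e_\pm)\,\chi(|\xi-\xi_0|/\rho)$. By scaling, its kernel has $L^1$ norm at most $C_0\rho$. So \eqref{flux2} and the Cauchy--Schwarz inequality give
\[
|c|\int_{H_y}|u|^2\le E(u)+\|u\|_{L^{\infty,2}_\e}\|(D-c)u\|_{L^{\infty,2}_\e}\le E(u)+C_0\rho\|u\|_{L^{\infty,2}_\e}^2 .
\]
Take the supremum over $y$.
\end{proof}

In the second lemma, $G$ is one of the spaces
\begin{equation}\label{G}
L^q_{t,x},\qquad L^{r,\infty}_\nu\quad(\nu\text{ any direction},\ 2\le r<\infty,\ nr\ge6),
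\end{equation}
and $G'$ is $L^{q'}_{t,x}$ or $L^{r',1}_\nu$, respectively.

\begin{lemma}[Maximal function and Strichartz estimate]\label{diag}
Let $P$ be a multiplier with symbol in $C_0^\infty(\{|\xi|<3\})$. For $t_1\in I$ and every bounded, compactly supported $g$,
\[
\Big\|\int_{t_1}^tW(t-t')Pg(t')\,dt'\Big\|_G\le C_P\|g\|_{G'},
\]
where $C_P$ does not depend on $I$, $t_1$, $r$ or $\nu$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{diag}]
The explicit kernel of $W(t)$ shows that $\|W(t)\|_{L^1\to L^\infty}\lesssim|t|^{-n/2}$. Hence the kernel $K(t,x)$ of $W(t)P$ is $O(\min(1,|t|^{-n/2}))$. For $|x|\ge12|t|$, the phase $x\cdot\xi-t\,\xi\cdot\xi_\pm$ has gradient of size at least $|x|/2$ on $\{|\xi|<3\}$, and integration by parts gives $K=O(|x|^{-n})$. Altogether
\begin{equation}\label{kernel}
|K(t,x)|\lesssim(1+|t|+|x|)^{-n/2}.
\end{equation}
Since $nr/4\ge3/2$, it follows that $\|K\|_{L^{r/2,\infty}_\nu}\lesssim1$, uniformly in $r$ and $\nu$. The integral in the lemma is bounded pointwise by the space-time convolution $|K|*|g|$. Young's inequality, with $1+\frac1r=\frac2r+\frac1{r'}$, settles the case $G=L^{r,\infty}_\nu$.

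For $G=L^q_{t,x}$, interpolation with the $L^2$ bound gives $\|W(t)P\|_{L^{q'}\to L^q}\lesssim|t|^{-2/q}$. By the Hardy--Littlewood--Sobolev inequality, convolution with $|t|^{-2/q}$ maps $L^{q'}(\R)$ to $L^q(\R)$.
\end{proof}

\subsection{The main linear estimate}

Fix a finite set $\cE\subset\s^{n-1}$ such that
\begin{equation}\label{cover}
\max_{\e\in\cE}|\xi\cdot\e_\pm|\ge|\xi|/2\qquad\text{for all }\xi\in\R^n .
\end{equation}

\begin{proposition}\label{main}
Let $j\in\Z$ and $t_0\in I$. Let $u\in C(I;L^2)$ have spectrum in $\{|\xi|\le2^{j+1}\}$, and let $Lu=f\in L^1_{\rm loc}(I;L^2)$. Then
\begin{equation}\label{main1}
\|u\|_{Y_j}+2^{-(\frac n2-\frac2p)j}\|u\|_{L^p_tL^\infty_x}\lesssim\|u(t_0)\|_2+\|f\|_{L^1_tL^2_x}.
\end{equation}
If the spectrum lies in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$, then also
\begin{equation}\label{main2}
\|u\|_{Y_j}+2^{-(\frac n2-\frac2p)j}\|u\|_{L^p_tL^\infty_x}\lesssim\|u(t_0)\|_2+2^{-j/2}\max_{\e\in\cE}\|f\|_{L^{1,2}_\e}.
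\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{main}]
By scaling we take $j=0$. By monotone convergence, and by splitting $I$ at $t_0$, we may assume that $I$ is compact with endpoints $t_0$ and $t_1$. Let $\rho=2^{-22}/(C_0+1)$. Using a fixed finite smooth partition of unity, we may assume that the spectrum of $u$ lies in $\{|\xi-\xi_0|\le\rho/2\}$. Here $\xi_0$ is one of finitely many points with $|\xi_0|\le2$, and $|\xi_0|\ge1/2$ in the case of \eqref{main2}.

Call a direction \emph{transversal} if it is $\tm$, or if it is a vector $\e$ with $|\xi_0\cdot\e_\pm|\ge2^{-21}-\rho$. For a function $w$ as in Lemma \ref{flux}, \eqref{flux1} gives
\begin{equation}\label{trans}
\|w\|_{L^{\infty,2}_\nu}^2\lesssim E(w)\qquad\text{for all transversal }\nu .
\end{equation}
For \eqref{main1} let $\mu=\tm$. For \eqref{main2} let $\mu\in\cE$ be a transversal direction, which exists by \eqref{cover}. It suffices to bound the left-hand side by a multiple of
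\[
A=\|u(t_0)\|_2+\|f\|_{L^{1,2}_\mu}.
\]

\emph{Energy and smoothing norms.} By H\"older's inequality and \eqref{trans},
\[
E(u)\le A^2+2A\|u\|_{L^{\infty,2}_\mu}\lesssim A^2+A\,E(u)^{1/2}.
\]
As $E(u)$ is finite, $E(u)\lesssim A^2$. Thus $\|u\|_{L^{\infty,2}_\nu}\lesssim A$ for all transversal $\nu$, including $\nu=\tm$. If $\e$ is not transversal, then $|\xi\cdot\e_\pm|\le2^{-21}$ on the spectrum of $u$, and $Q_0^\e u=0$. So $\|Q_0^\e u\|_{L^{\infty,2}_\e}\lesssim A$ for all $\e$.

\emph{The remaining norms.} Each of them is the norm of a space $G$ in \eqref{G}. Let $P$ have the symbol $\chi(2|\xi-\xi_0|/\rho)$, so that $Pu=u$. Given a bounded, compactly supported $g$, let
\[
v(t)=-i\int_{t_1}^tW(t-t')Pg(t')\,dt',\qquad\text{so that}\quad Lv=Pg,\quad v(t_1)=0 .
\]
Apply \eqref{trans} to $v$, with $t_1$ as the initial time, and then Lemma \ref{diag}:
\[
\|v(t_0)\|_2^2+\|v\|_{L^{\infty,2}_\mu}^2\lesssim\|v\,Pg\|_{L^1}\le\|v\|_G\|Pg\|_{G'}\lesssim\|g\|_{G'}^2 .
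\]
In terms of the inner product of $L^2(\R^n)$ we have $\frac d{dt}\langle u,v\rangle=i\langle u,g\rangle-i\langle f,v\rangle$. Integrating over $I$, we obtain
\[
\Big|\int_I\langle u,g\rangle\,dt\Big|\le\|u(t_0)\|_2\|v(t_0)\|_2+\|f\|_{L^{1,2}_\mu}\|v\|_{L^{\infty,2}_\mu}\lesssim A\|g\|_{G'} .
\]
By the converse of H\"older's inequality, $\|u\|_G\lesssim A$, uniformly in $G$.
\end{proof}

\section{General and homogeneous case}\label{sect:nonlin}

\subsection{Function spaces}

We treat the three theorems together, with the following choices of frequency blocks $\Pi_k$, directions $\cD$ and exponents $\sigma$, $\gamma$.
\[
\begin{array}{l|l|c|c|c}
&\text{blocks}&\cD&\sigma&\gamma\\ \hline
\text{Theorem \ref{t1}}&\Pi_0=P_{\le0},\ \ \Pi_k=P_k\ (k\ge1)&\cE\cup\{\tm\}&1&n/2\\
\text{Theorem \ref{t2}}&\Pi_k=P_k\ (k\in\Z)&\cE&0&n/2-1/p\\
\text{Theorem \ref{t3}}&\Pi_k=P_k\ (k\in\Z)&\cE&1&n/2-1/p
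\end{array}
\]
The first row is the general case, and the other two form the homogeneous case. In each row $s=\sigma+\gamma>1/2$ is the regularity in the theorem, and $\|\phi\|_B=\sum_k2^{sk}\|\Pi_k\phi\|_2$. For the block $P_{\le0}$ put $\cD_0=\{\tm\}$ and $Q_0^\tm=\mathrm{Id}$. For every other block put $\cD_k=\cE$. Define
\begin{gather*}
\|v\|_{X_k}=\|v\|_{L^\infty_tL^2_x}+2^{k/2}\max_{\nu\in\cD_k}\|Q_k^\nu v\|_{L^{\infty,2}_\nu}+2^{-\gamma k}\max_{\nu\in\cD}\|v\|_{L^{p,\infty}_\nu},\\
\|u\|_X=\sum_k2^{sk}\|\Pi_ku\|_{X_k},\qquad\|f\|_N=\sum_k2^{(s-1/2)k}\max_{\nu\in\cD_k}\|\Pi_kf\|_{L^{1,2}_\nu}.
\end{gather*}
Let $X(I)\subset C(I;B)$ and $N(I)$ be the corresponding Banach spaces on $I$. If $f\in N(I)$, then $\Pi_kf\in L^1_{\rm loc}(I;L^2)$, because Bernstein's inequality in the variable $x\cdot\e$ gives $\|\Pi_kf\|_{L^2_{t,x}}\lesssim2^{k/2}\|\Pi_kf\|_{L^{1,2}_\e}$.

For uniqueness in $Z$ we will use that
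\begin{equation}\label{ZX}
Z\subset X(I)\qquad\text{for every bounded }I .
\end{equation}
In the homogeneous case this is clear from the definitions. In the general case it follows from them together with the bounds
\begin{gather*}
\|\Pi_ku\|_{L^p(I;L^\infty)}\lesssim|I|^{1/p}2^{nk/2}\|\Pi_ku\|_{L^\infty_tL^2_x},\\
\|P_{\le0}u\|_{L^\infty_tL^2_x}^2\lesssim\sum_{j\le0}\|P_ju\|_{Y_j}^2,\qquad
\|P_{\le0}u\|_{L^{p,\infty}_\e}\le\sum_{j\le0}2^{(\frac n2-\frac1p)j}\|P_ju\|_{Y_j}.
\end{gather*}

\subsection{Linear estimates}

In all cases the norm of $X_k$ is dominated by the left-hand side of \eqref{main1} with $j=k$.

\begin{lemma}\label{lin}
For $\phi\in B$, $f\in N(I)$ and $t_0\in I$, the function
\begin{equation}\label{duh}
u(t)=W(t)\Big(\phi-i\int_{t_0}^tW(-t')f(t')\,dt'\Big)
\end{equation}
belongs to $X(I)$, and $\|u\|_{X(I)}\le C_1(\|\phi\|_B+\|f\|_{N(I)})$. If $I=\R$, then the same bound holds for $\|u\|_Z$, the limits of $W(-t)u(t)$ as $t\to\pm\infty$ exist in $B$, and $t_0=-\infty$ is also allowed.
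\end{lemma}

\begin{proof}[Proof of Lemma \ref{lin}]
Apply \eqref{main1} to the block $P_{\le0}$ and \eqref{main2} to all other blocks, and sum. This gives the bound in $X(I)$. It also gives $u\in C(I;B)$, since each block is continuous in time and the series converges uniformly. The bound in $Z$ follows in the same way, except for the sum over $j\le0$ in the general case. For that sum, \eqref{main1}, Minkowski's inequality and Plancherel's theorem give
\[
\Big(\sum_{j\le0}\|P_ju\|_{Y_j}^2\Big)^{1/2}\lesssim\|P_{\le0}\phi\|_2+\|P_{\le0}f\|_{L^1_tL^2_x},
\]
because the symbols of the $P_j$, $j\le0$, are nonnegative and add up to that of $P_{\le0}$.

The bound in $X([T,T'])$ shows that
\[
\Big\|\int_T^{T'}W(-t')f(t')\,dt'\Big\|_B\lesssim\|f\|_{N([T,T'])} .
\]
By dominated convergence, the right-hand side tends to $0$ when $T$ and $T'$ both tend to $+\infty$ or both to $-\infty$. So the limits exist. Moreover \eqref{duh} makes sense for $t_0=-\infty$, with $\|u(0)\|_B\lesssim\|\phi\|_B+\|f\|_N$, and this case reduces to $t_0=0$.
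\end{proof}

\subsection{Nonlinear estimates}

A monomial of degree $d$ in $F$ is a product of $d$ factors taken from $u$, $\bar u$, $\partial_{x_i}u$, $\partial_{x_i}\bar u$. Writing $u_l$ for $u$ in the $l$-th factor, we obtain a real-multilinear expression $M(u_1,\dots,u_d)$.

\begin{lemma}\label{nonlin}
With $C$ independent of $d$ and $I$,
\[
\|M(u_1,\dots,u_d)\|_{N(I)}\le C^d\prod_{l=1}^d\|u_l\|_{X(I)} .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{nonlin}]
For functions $b,h\ge0$ and any two directions $\nu$, $\mu$, H\"older's inequality gives
\begin{equation}\label{holder}
\|bh\|_{L^{1,2}_\nu}\le\|b^{1/2}\|_{L^{2,\infty}_\nu}\|b^{1/2}h\|_{L^2_{t,x}}\le\|b\|_{L^{1,\infty}_\nu}^{1/2}\|b\|_{L^{1,\infty}_\mu}^{1/2}\|h\|_{L^{\infty,2}_\mu}.
\end{equation}

Put $h_{l,k}=|\Pi_ku_l|+2^{-k}|\nabla\Pi_ku_l|$ and $a_{l,k}=2^{sk}\|\Pi_ku_l\|_{X_k}$, so that $\sum_ka_{l,k}=\|u_l\|_X$. By the definition of $X_k$ and Bernstein's inequality,
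\begin{equation}\label{low}
\|2^{\sigma k}h_{l,k}\|_{L^{p,\infty}_\nu}\lesssim a_{l,k}\quad(\nu\in\cD),\qquad\|2^{\sigma k}h_{l,k}\|_{L^\infty}\lesssim2^{(n/2-\gamma)k}a_{l,k}.
\end{equation}
Moreover we can write
\begin{equation}\label{high}
h_{l,k}\le\sum_{\mu\in\cD_k}h_{l,k}^\mu,\qquad\|h_{l,k}^\mu\|_{L^{\infty,2}_\mu}\lesssim2^{-(s+1/2)k}a_{l,k}.
\end{equation}
For the block $P_{\le0}$ this is the $L^\infty_tL^2_x$ bound. For the other blocks, \eqref{cover} gives $\prod_{\e\in\cE}(1-Q_k^\e)P_k=0$. After ordering $\cE$ we thus have
\[
P_k=\sum_{\e\in\cE}\ \prod_{\e'<\e}(1-Q_k^{\e'})\,Q_k^\e P_k ,
\]
and \eqref{high} follows.

Expand $M(u_1,\dots,u_d)$ into the terms $T=M(\Pi_{k_1}u_1,\dots,\Pi_{k_d}u_d)$. In a given term, relabel the factors so that $k_1$ is the largest index. Then
\[
|T|\le2^{k_1}h_{1,k_1}\,b,\qquad b=\prod_{l=2}^d2^{\sigma k_l}h_{l,k_l}.
\]
Indeed, in Theorems \ref{t1} and \ref{t3} the $l$-th factor is at most $2^{k_l}h_{l,k_l}$, and in Theorem \ref{t2} the single derivative costs at most $2^{k_1}$. Estimate $p$ of the factors of $b$ in $L^{p,\infty}_\nu$ and the others in $L^\infty$. There are other factors only in the general case, where $\gamma=n/2$. So \eqref{low} gives $\|b\|_{L^{1,\infty}_\nu}\le C^d\prod_{l\ge2}a_{l,k_l}$ for all $\nu\in\cD$. By \eqref{holder} and \eqref{high},
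\begin{equation}\label{term}
\|T\|_{L^{1,2}_\nu}\le C^d\,2^{-(s-1/2)k_1}\prod_{l=1}^da_{l,k_l},\qquad\nu\in\cD .
\end{equation}
The spectrum of $T$ lies in $\{|\xi|\le d\,2^{k_1+1}\}$, so $\Pi_kT=0$ unless $2^k\le4d\,2^{k_1}$. As $s>1/2$, summing \eqref{term} over these $k$ gives $\|T\|_N\le C^d\prod_la_{l,k_l}$, with a larger $C$. Now sum over $k_1,\dots,k_d$.

The expansion is legitimate. The terms with $k_1\ge0$ are absolutely summable in $L^{1,2}_\nu$ by \eqref{term}, and those with $k_1<0$ are absolutely summable in $L^\infty$ by \eqref{low}.
\end{proof}

We abbreviate the right-hand side of \eqref{ds} by $F(u)$. It has at most $(2n+2)^d$ monomials of degree $d$, and their coefficients grow at most exponentially in $d$. By Lemma \ref{nonlin} and multilinearity, for all sufficiently small $R$ and every $I$,
\begin{equation}\label{lip}
\|F(u)-F(v)\|_{N(I)}\lesssim R^{m-1}\|u-v\|_{X(I)}\qquad\text{if }\|u\|_{X(I)},\|v\|_{X(I)}\le R .
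\end{equation}

\section{Proof of the main results}\label{sect:proof}

\begin{proof}[\textbf{Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}}]
Fix $R$ so small that the constant in \eqref{lip}, including the factor $R^{m-1}$, is at most $1/(2C_1)$. Let $\delta\le R/(2C_1)$.

\emph{Existence.} Let $\|\phi\|_B<\delta$ and $t_0\in[-\infty,\infty)$. By Lemma \ref{lin} and \eqref{lip}, the map
\[
u\longmapsto W(t)\Big(\phi-i\int_{t_0}^tW(-t')F(u(t'))\,dt'\Big)
\]
sends the ball $\{\|u\|_{X(\R)}\le R\}$ into itself and is a contraction with constant $1/2$. Its fixed point $u$ satisfies $\|u\|_X\le2C_1\|\phi\|_B$, and it is a Lipschitz function of $\phi$. Since $F(u)\in N$, Lemma \ref{lin} shows that $u\in Z$, that $\phi\mapsto u$ is Lipschitz into $Z$, and that the limits $u_\pm$ exist and are Lipschitz functions of $\phi$. The choice $t_0=0$, $\phi=u_0$ gives the solution in (i). The choice $t_0=-\infty$, $\phi=u_-$ gives the solution and the scattering operator in (ii).

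\emph{Uniqueness.} Let $u$ be one of these solutions. Let $v$ be any solution that belongs to $X(I)$ for all bounded $I$; by \eqref{ZX} this covers every solution in $Z$. Each $\Pi_kF(v)$ lies in $L^1_{\rm loc}(\R;L^2)$. In the general case this holds because $v$ and $\nabla v$ are continuous with values in $L^2\cap L^\infty$, and in the homogeneous case it follows from Lemma \ref{nonlin}. Suppose that $v(T)=u(T)$, and let $I_\tau=[T-\tau,T+\tau]$. By \eqref{main1},
\[
\|\Pi_kv\|_{X_k(I_\tau)}\lesssim\|\Pi_ku(T)\|_2+\|\Pi_kF(v)\|_{L^1(I_\tau;L^2)},
\]
and the last term tends to $0$ with $\tau$. The left-hand side is at most $\|\Pi_kv\|_{X_k(I_1)}$ for $\tau\le1$, so dominated convergence in $k$ gives
\[
\lim_{\tau\to0}\|v\|_{X(I_\tau)}\lesssim\|u(T)\|_B\le2C_1\delta .
\]
If $\delta$ was chosen small enough, then $\|v\|_{X(I_\tau)}\le R$ for some $\tau>0$. Lemma \ref{lin} and \eqref{lip} now give $\|u-v\|_{X(I_\tau)}\le\frac12\|u-v\|_{X(I_\tau)}$, so $u=v$ on $I_\tau$. Hence the closed set $\{t:u(t)=v(t)\}$ is also open, and two such solutions that agree at one time agree on $\R$. This proves uniqueness in (i).

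Finally, let $v\in Z$ be a solution with limit $u_-$ at $-\infty$, where $\|u_-\|_B<\delta$. Then $\|v(T)\|_B<\delta$ for some $T$. By what we just proved, $v$ is the fixed point with $t_0=T$ and $\phi=W(-T)v(T)$, so $\|v\|_X\le R$. It is therefore also the fixed point with $t_0=-\infty$ and $\phi=u_-$. This proves uniqueness in (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
For $|u|<1$, the right-hand side of \eqref{map} is a convergent power series of the form \eqref{poly} with $m=3$. So \eqref{lip} holds for small $R$. For a solution $v$ of any size we used only that $F(v)\in L^1_{\rm loc}(\R;L^2)$, and this follows from $|F(v)|\le|\nabla v|^2$.
\end{proof}

\end{document}
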